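\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{uw}[tw]{Remark}
\newtheorem{prz}[tw]{Example}
\numberwithin{equation}{section}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Reflected BSDEs on Filtered Probability Spaces:\\
Sharp Conditions for Solvability in $L^p$, $p\ge1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
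\maketitle

\begin{abstract}
We prove existence and uniqueness for backward stochastic differential equations with two measurable reflecting barriers, $L^p$ data for any $p\in[1,\infty)$, and a generator which is monotone in $y$ and depends on the martingale part of the solution, jumps included. The filtration is only required to satisfy the usual conditions. Mokobodzki's condition is not assumed: a solution exists if and only if some c\`adl\`ag process $X$ with $|X|^p$ of class (D) lies between the barriers. For $p=1$ we find exactly which moduli of continuity $w$ in the martingale variable are admissible. The condition is $\sum(w(2^n)/2^n)^2<\infty$ for the continuous part and $\sum w(n!)/n!<\infty$ for the jump part. Its necessity answers a question of Fan, Hu and Tang.
\end{abstract}

\footnotetext{{\em MSC2020 subject classifications.} Primary 60H10; Secondary 60H20, 60G44.}

\section{Introduction}

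This paper deals with backward stochastic differential equations (BSDEs) with two reflecting barriers on a general filtered probability space. Klimsiak \cite{K15} solved such equations for measurable barriers, $L^1$ data and a monotone generator independent of the $z$ variable. He also obtained $L^p$ solutions for $p\in(1,2]$ when the filtration is quasi-left continuous. Generators depending on $z$ are allowed in \cite{K15} when $p=2$ and $L^2(\FF_T)$ is separable. All these results require Mokobodzki's condition, that is, the existence of a semimartingale between the barriers.

The restrictions have since been relaxed, but not simultaneously. Mokobodzki's condition is removed in \cite{K21} for general filtrations and generators independent of $z$. It is removed in \cite{KR24} for generators depending on $z$ and the Brownian filtration. Both papers treat c\`adl\`ag barriers and build on the local solutions of \cite{HH}. Equations with one barrier and $p>1$ are solved without quasi-left continuity in \cite{BPTZ}, for generators depending on a Brownian integrand. Dependence on jumps is delicate when $p<2$. For Brownian-Poisson noise see \cite{KP} (no barriers), \cite{EEM} (one barrier) and \cite{Has} (no barriers, $p=1$). Nonreflected equations in $L^2$ whose generator is a function of the martingale part itself are studied in \cite{KR23,LLQ}.

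For $p=1$ a Lipschitz condition in $z$ is not enough, even for nonreflected Brownian equations \cite{HT}. One usually adds growth of order $|z|^\kappa$ with $\kappa<1$, as in \cite{BDHPS}. Fan, Hu and Tang \cite{FHT} gave a sequence of iterated-logarithmic conditions, and left open what happens at and beyond their critical exponent.

Let $(\Omega,\FF=\{\FF_t,\,t\in[0,T]\},P)$ satisfy the usual conditions and let $p\in[1,\infty)$. We consider the equation
\begin{equation}\label{eq1.1}
Y_t=\xi+\int_t^Tf(r,Y_r,M)\,dr+\int_t^TdV_r+\int_t^TdR_r-\int_t^TdM_r
\end{equation}
with the constraint $L_t\le Y_t\le U_t$ for a.e. $t$. Here $V$ is a given finite variation process, $L,U$ are progressively measurable, $M$ is a local martingale, and $R$ is predictable and minimal in the sense of \cite{PX}. As in \cite{KR24}, we require (\ref{eq1.1}) on every stochastic interval on which Mokobodzki's condition holds. The generator is continuous and monotone in $y$, with arbitrary growth. It is Lipschitz in $M$ with respect to a seminorm $\|M\|_{p,t}$ defined by the characteristics of $M$, so no representation theorem is needed. This seminorm equals $|Z_t|$ in the Brownian case, and for $p=2$ it is the one used in \cite{K15}.

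For $p=1$ we assume in addition either the growth condition of \cite{BDHPS}, or that $f$ has moduli of continuity $w_c$, $w_d$ in the continuous and purely discontinuous parts of $M$ such that
\begin{equation}\label{series}
\sum_{n}\Big(\frac{w_c(2^n)}{2^n}\Big)^2<\infty,\qquad \sum_{n}\frac{w_d(n!)}{n!}<\infty .
\end{equation}

Our main result is Theorem \ref{main}. For $L^p$ data there is a solution with $|Y|^p$ of class (D) if and only if some c\`adl\`ag process with this integrability lies between the barriers, and the solution is unique. It satisfies (\ref{eq1.1}) on the whole of $[0,T]$ if and only if Mokobodzki's condition holds. Theorem \ref{integr} says exactly when all the terms in (\ref{eq1.1}) belong to $L^p$. Thus quasi-left continuity, separability, the restrictions on $p$ and Mokobodzki's condition are removed from \cite{K15} together. The existence and uniqueness theorem of \cite{KR24} is the special case of the Brownian filtration and c\`adl\`ag barriers.

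In the last section we show that (\ref{series}) is sharp. If one of the series diverges, then a nonreflected equation on the Wiener or the Poisson space has no solution for some $\xi\in L^1$. For $w(x)\sim x(\log x)^{-\alpha}$ the exact ranges are therefore $\alpha>1/2$ for the continuous part and $\alpha>1$ for jumps. This answers the question of \cite{FHT} in the negative. We also show that $\|M\|_{p,t}$ cannot be replaced by $\|M\|_{q,t}$ with $q>p$.

The comparison theorem, on which the penalization arguments of \cite{K15,KR24} rest, fails for generators depending on jumps \cite{BBP}. We use instead the continuity of the solution with respect to the barriers (Proposition \ref{stab}), which we prove without any bound on $M$ or $R$. Two topics are not covered here. We do not treat optional barriers with constraints imposed at every time, for which solutions need not be c\`adl\`ag (see \cite{KR21}). Nor do we treat generators that are not Lipschitz in $z$, which are allowed in \cite{FHT}.

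\section{Generators depending on the martingale part}

Let $\TT$ be the set of stopping times with values in $[0,T]$, and write $E_\sigma=E(\,\cdot\,|\FF_\sigma)$. We use the following spaces of adapted c\`adl\`ag processes.
\begin{itemize}
\item $\DD^p$ consists of all $X$ such that $|X|^p$ is of class (D). It is complete under the norm $\|X\|_{\DD^p}=\sup_{\tau\in\TT}\|X_\tau\|_{L^p}$, and convergence in $\DD^p$ implies uniform convergence in probability.
\item $\MM^p$ consists of the martingales with $M_0=0$ and $M_T\in L^p$, and $\MM^p_{loc}$ is its localized class.
\item $\VV^p$ consists of all $V$ with $V_0=0$ and total variation $|V|_T\in L^p$.
\item $\HH^p$ consists of all $X=X_0+N+B$ with $X_0\in L^p$, $N\in\MM^p$, $B\in\VV^p$. By compensation, we always take $B$ predictable.
\end{itemize}
For $X\in\DD^1$ the Snell envelope provides a martingale $S\ge|X|$ with $ES_T=\|X\|_{\DD^1}$. Every adapted c\`adl\`ag process is within any prescribed uniform distance of a \emph{step process}, i.e. an adapted c\`adl\`ag process whose paths are piecewise constant with finitely many jumps. The letters $c,C$ denote positive constants, and $\sgn 0=0$.

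Let $M\in\MM^p_{loc}$. Denote by $c^M_t\,dt$ and $F^M_t(dx)\,dt$ the parts of $d\langle M^c\rangle$ and of the compensator of the jump measure of $M$ which are absolutely continuous in time. To obtain them, take the Lebesgue decomposition of the increasing process in \cite[Proposition II.2.9]{JS}. Define the even convex function
\[
\Phi_p(x)=x^2\ \text{ for }|x|\le1,\qquad \Phi_p(x)=\tfrac2p|x|^p+1-\tfrac2p\ \text{ for }|x|>1,
\]
and put
\[
\Lambda^M_{p,t}(a)=\frac{c^M_t}{a^2}+\int\Phi_p\Big(\frac xa\Big)F^M_t(dx),\qquad
\|M\|_{p,t}=\inf\{a>0:\Lambda^M_{p,t}(a)\le1\}.
\]
Relations involving these objects are understood $dt\otimes dP$-a.e. Since $\|\cdot\|_{p,t}$ is a Luxemburg norm, it satisfies the triangle inequality (use the joint characteristics of the two martingales). It is nondecreasing in $p$, and $\|\int H\,dM\|_{p,t}=|H_t|\,\|M\|_{p,t}$ for bounded predictable $H$.

The process $\sum\Phi_p(\Delta M/a)$ is locally integrable, so $\int_0^T\Lambda^M_{p,t}(a)\,dt<\infty$. Moreover, $\Phi_p(sx)\ge s^{p\wedge2}\Phi_p(x)$ for $s\ge1$. Hence, if $m=\|M\|_{p,t}>0$,
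\begin{equation}\label{modular}
\Lambda^M_{p,t}(m)=1,\qquad \Lambda^M_{p,t}(a)\ge(m/a)^{p\wedge2}\quad\text{for }0<a\le m .
\end{equation}
In particular, $\int_0^T\|M\|_{p,t}\,dt<\infty$.

\begin{prz}
For $p=2$, $\|M\|^2_{2,t}$ is the density of the absolutely continuous part of $d\langle M\rangle$. This is the quantity $\|Z_t\|^2_{M_t}$ of \cite[Section 6]{K15}. Suppose next that $M$ has a Brownian integrand $Z$ and a Poisson integrand $H$. Then $\|M\|_{p,t}$ is equivalent to $|Z_t|+\|H_t\|_{L^p+L^2}$ if $p\le2$, and to $|Z_t|+\|H_t\|_{L^p\cap L^2}$ if $p\ge2$. For $p\in(1,2)$ the Lipschitz condition below is thus weaker than that of \cite{KP}, which uses $L^1+L^2$.
\end{prz}

For Poisson integrals and $q<2$ the following inequality is contained in \cite[Lemma 2]{KP}.

\begin{lm}\label{BR}
For $q>1$ there is $C=C(q,T)$ such that for all $M\in\MM^q$ and $0\le a<b\le T$,
\[
\Big\|\int_a^b\|M\|_{q,t}\,dt\Big\|_{L^q}\le C(b-a)^{1-1/(q\wedge2)}\|M_T\|_{L^q}.
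\]
\end{lm}
\begin{proof}
Recall that $E[M]_T^{q/2}\le CE|M_T|^q$. Let $q\le2$ and $y_t=(\eps+[M]_{t-})^{1/2}$. Since $(1+x^2)^{q/2}-1\ge c\,\Phi_q(x)$, we have
\[
(\eps+[M]_T)^{q/2}\ge c\int_0^Ty_t^{q-2}\,d\langle M^c\rangle_t+c\sum_{t\le T}y_t^q\,\Phi_q(\Delta M_t/y_t).
\]
By (\ref{modular}), $\|M\|^q_{q,t}\le y_t^q+y_t^q\Lambda^M_{q,t}(y_t)$. Therefore $E\int_0^T\|M\|_{q,t}^q\,dt\le CE(\eps+[M]_T)^{q/2}$. Now let $\eps\to0$ and use H\"older's inequality.

For $q>2$ we have $\Phi_q(x)\le x^2+|x|^q$, so
\[
\|M\|_{q,t}\le2\|M\|_{2,t}+2\Big(\int|x|^qF^M_t(dx)\Big)^{1/q}.
\]
We conclude by H\"older's inequality and the bound $E\langle M\rangle_T^{q/2}+E\sum|\Delta M|^q\le CE[M]_T^{q/2}$.
\end{proof}

The data are an $\FF_T$-measurable variable $\xi$, a finite variation process $V$, progressively measurable barriers $L,U$ with values in $[-\infty,\infty]$, and a generator $f$. The generator assigns to each $M\in\MM^p_{loc}$ a function $(\omega,t,y)\mapsto f(t,y,M)$ which is progressively measurable for each $y$. The conditions below are to hold for all $y,y'\in\BR$, outside a $dt\otimes dP$-null set which may depend on $M,M'\in\MM^p_{loc}$.
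\begin{enumerate}
\item[(H1)] $(f(t,y,M)-f(t,y',M))(y-y')\le\mu|y-y'|^2$ for a constant $\mu\ge0$.
\item[(H2)] $y\mapsto f(t,y,M)$ is continuous, and $\int_0^T|f(t,y,0)|\,dt<\infty$ a.s. for each $y$.
\item[(H3)] $|f(t,y,M)-f(t,y,M')|\le\lambda\|M-M'\|_{p,t}$ for a constant $\lambda>0$.
\item[(H4)] $\xi\in L^p$, $V\in\VV^p$ and $\int_0^T|f(t,0,0)|\,dt\in L^p$.
\end{enumerate}
By (H1)--(H3), $\int_0^T|f(t,X_t,M)|\,dt<\infty$ for every c\`adl\`ag $X$. By (H3), the values of $f(\cdot,y,M)$ on a stochastic interval depend only on the increments of $M$ on that interval.

A \emph{modulus} is a nondecreasing function $w$ on $[0,\infty)$ with $w(0)=0$ such that $\bar w(x)=w(x)/x$ is bounded and nonincreasing. A modulus is subadditive and Lipschitz. We call a pair of moduli $w_c,w_d$ \emph{admissible} if it satisfies (\ref{series}), and we write
\[
W_t(M)=w_c(\|M^c\|_{1,t})+w_d(\|M^d\|_{1,t}).
\]
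For $p=1$ we need one of the following two hypotheses.
\begin{enumerate}
\item[(W)] $|f(t,y,M)-f(t,y,M')|\le W_t(M-M')$ for an admissible pair of moduli.
\item[(Z)] $|f(t,y,M)-f(t,y,0)|\le\gamma(g_t+|y|+\|M\|_{1,t})^\kappa$ for some $\gamma\ge0$, $\kappa\in(0,1)$ and a progressively measurable $g\ge0$ with $E\int_0^Tg_t\,dt<\infty$.
\end{enumerate}
The pair $w_c(x)=w_d(x)=\gamma(x\wedge x^\kappa)$ is admissible. Hence each of (W) and (Z) implies that
\begin{equation}\label{growth}
|f(t,y,M)-f(t,y,0)|\le W_t(M)+h_t+\gamma|y|
\end{equation}
for some admissible pair, some $\gamma\ge0$ and some $h\ge0$ with $E\int_0^Th_t\,dt<\infty$.

Let $\sigma\le\tau$ belong to $\TT$. A process $D\in\DD^p$ has the \emph{decomposition $(N,K)$ on $[\sigma,\tau]$} if
\[
D=D_\sigma+N-K\quad\text{on }[\sigma,\tau].
\]
Here $N$ is a local martingale, $K$ is a predictable c\`adl\`ag finite variation process, and both vanish on $[0,\sigma]$ and are constant on $[\tau,T]$. The pair is unique, and $N\in\MM^p_{loc}$ because $K$ is locally bounded.

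An adapted c\`adl\`ag process $X$ \emph{lies between the barriers on $[\sigma,\tau]$} if, almost surely, $L_t\le X_t\le U_t$ for a.e. $t\in[\sigma,\tau]$. If some semimartingale does so, we call $[\sigma,\tau]$ a \emph{Mokobodzki interval}.

\begin{df}
A process $Y\in\DD^p$ is a \emph{classical solution on $[\sigma,\tau]$} if
\begin{enumerate}
\item[(a)] $Y$ lies between the barriers on $[\sigma,\tau]$,
\item[(b)] $Y+V$ has a decomposition $(M,K)$ on $[\sigma,\tau]$,
\item[(c)] the measure $dR=dK-f(t,Y_t,M)\,dt$ satisfies $(Y_--X_-)\,dR\le0$ on $(\sigma,\tau]$ for every $X$ lying between the barriers on $[\sigma,\tau]$.
\end{enumerate}
\end{df}

Condition (c) is the minimality condition of \cite{K15,PX}, written for the adapted test processes $\hat L=Y\wedge X$ and $\hat U=Y\vee X$. A classical solution remains one on every subinterval. The next definition follows \cite{KR24}.

\begin{df}
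Let $\zeta\in\TT$. A process $Y\in\DD^p$ is a \emph{solution on $[0,\zeta]$} if it lies between the barriers on $[0,\zeta]$ and is a classical solution on every Mokobodzki interval contained in $[0,\zeta]$. A solution on $[0,T]$ with $Y_T=\xi$ is called a \emph{solution of} RBSDE$(\xi,f+dV,L,U)$.
\end{df}

\begin{uw}\label{reduction}
Put $G_t=\int_0^te^{\mu r}(dV_r+f(r,0,0)\,dr)$. Replace $Y_t$ by $e^{\mu t}Y_t+G_t$, transform $\xi,L,U$ in the same way, and replace $dM,dR$ by $e^{\mu t}dM,e^{\mu t}dR$. The new equation has no term $dV$, and its generator is
\[
e^{\mu t}\Big[f\Big(t,e^{-\mu t}(y-G_t),\int_0^\cdot e^{-\mu r}dM_r\Big)-f(t,0,0)\Big]-\mu(y-G_t).
\]
The hypotheses and conclusions of our theorems are preserved, up to constants. In the proofs we may therefore assume that
\begin{equation}\label{normal}
V=0,\quad f\text{ is nonincreasing in }y,\quad f(t,G_t,0)=0\ \text{ for some }G\in\VV^p .
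\end{equation}
\end{uw}

\section{A priori estimates}

In this section $D$ has the decomposition $(N,K)$ on $[\sigma,\tau]$, and $A$ is a predictable increasing process with $A_\sigma=0$ and $EA_\tau<\infty$. Inequalities between measures are meant on $(\sigma,\tau]$. The idea of estimating solutions in general filtrations through the Doob--Meyer decomposition, as in the first lemma, comes from \cite{BPTZ}.

\begin{lm}\label{tanaka}
Let $D\in\DD^1$.
\begin{enumerate}
\item[\rm(i)] If $\ind_{\{D_->0\}}dK\le dA$, then $D^++A$ is a submartingale on $[\sigma,\tau]$, the process $N'=\int\ind_{\{D_->0\}}dN$ is a martingale, and $E_\sigma|N'_\tau|\le2E_\sigma(D^+_\tau+A_\tau)$.
\item[\rm(ii)] Suppose that $\sgn(D_-)\,dK\le dA$ and $\vartheta=|D_\tau|+A_\tau\in L^q$ for some $q\ge1$. Then $|D_t|\le E(\vartheta|\FF_t)$ on $[\sigma,\tau]$, $N$ is a martingale, and
$\|N_\tau\|_{L^q}+\||K|_\tau\|_{L^q}\le C_q\|\vartheta\|_{L^q}$.
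\end{enumerate}
\end{lm}
\begin{proof}
(i) By the Tanaka--Meyer formula, $D^++A=D^+_\sigma+N'+B$ with $B$ increasing and $B_\sigma=0$. The left-hand side is of class (D), so localization gives $EB_\tau<\infty$. Hence $N'$ is a martingale. Finally, $E_\sigma|N'_\tau|=2E_\sigma(N'_\tau)^+$ and $N'_\tau\le D_\tau^++A_\tau$.

(ii) By (i) applied to $D$ and $-D$, both $D^\pm+A$ are submartingales. This gives the bound on $|D|$. Their compensators $B^\pm$ satisfy $K=B^--B^+$ and $E_\theta(B^\pm_\tau-B^\pm_\theta)\le E_\theta\vartheta$ for all stopping times $\theta\le\tau$. The Garsia--Neveu inequality \cite[VI.99]{DM} gives $\|B^\pm_\tau\|_{L^q}\le q\|\vartheta\|_{L^q}$. The assertions on $N=D-D_\sigma+K$ follow.
\end{proof}

A \emph{test function} is an even convex function $\psi$ with locally absolutely continuous derivative such that $\psi(0)=0$ and $\psi(y)\le C(1+|y|^p)$. We put
\[
\LL^N_t\psi(y)=\tfrac12\psi''(y)c^N_t+\int\big(\psi(y+x)-\psi(y)-\psi'(y)x\big)F^N_t(dx)\ \ge0 .
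\]

\begin{lm}\label{ito}
If $D\in\DD^p$ and $\psi$ is a test function, then
\[
\psi(D_t)+\int_\sigma^t\psi'(D_{r-})\,dK_r-\int_\sigma^t\LL^N_r\psi(D_r)\,dr
\]
is a local submartingale on $[\sigma,\tau]$. In particular, if $\beta\ge0$ and
$\psi'(D_-)\,dK\le(\beta\psi(D_t)+\LL_t^N\psi(D_t))\,dt+dA$, then
\begin{equation}\label{gronwall}
\psi(D_\sigma)\le e^{\beta T}E_\sigma\big(\psi(D_\tau)+A_\tau\big).
\end{equation}
\end{lm}
\begin{proof}
It\^o's formula holds for functions with locally absolutely continuous derivative \cite[Theorem IV.71]{Pr}. It shows that $\psi(D)-\psi(D_\sigma)+\int\psi'(D_-)\,dK$ is the sum of a local martingale and the increasing process
\[
\tfrac12\int\psi''(D_-)\,d\langle N^c\rangle+\sum\big(\Delta\psi(D)-\psi'(D_-)\Delta D\big).
\]
This process is locally integrable because $\psi(D)$ is of class (D). We have $\Delta D=\Delta N$ outside the predictable set $\{\Delta K\ne0\}$, whose sections are countable. So the compensator of the increasing process dominates $\LL^N_t\psi(D_t)\,dt$ as a measure. This proves the first claim. Under the additional assumption, $e^{\beta t}\psi(D_t)+\int_\sigma^te^{\beta r}dA_r$ is a local submartingale of class (D), and (\ref{gronwall}) follows.
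\end{proof}

\begin{lm}\label{local}
Suppose that $D\in\DD^p$, that $|D|\le b$ on $[\sigma,\tau)$ for a constant $b>0$, and that $\sgn(D_-)\,dK\le dA$. Then for every $a\ge2b$,
\[
E\int_\sigma^\tau\|N\|_{p,t}\,dt\le aT+C_p\Big(aE\Phi_p(D_\tau/a)+\frac ba\,EA_\tau\Big).
\]
\end{lm}
\begin{proof}
Let $|y|\le1/2$. The function $x\mapsto\Phi_p(y+x)-\Phi_p(y)-\Phi_p'(y)x$ is convex and equals $x^2$ for $|x|\le1/2$. If $p>1$, it is asymptotic to $\Phi_p(x)$ at infinity, uniformly in $y$. So for every $p\ge1$ it is at least $c\,\Phi_p(x)$.

Take $\psi=\Phi_p(\cdot/a)$. For $|y|\le b$ we get $|\psi'(y)|\le2b/a^2$ and, by (\ref{modular}),
\[
\LL^N_t\psi(y)\ge c\,\Lambda^N_{p,t}(a)\ge c\,(\|N\|_{p,t}/a-1).
\]
By Lemma \ref{ito}, $E\int_\sigma^\tau\LL^N_t\psi(D_t)\,dt\le E\psi(D_\tau)+2ba^{-2}EA_\tau$, which gives the result.
\end{proof}

We now construct test functions which absorb the dependence of $f$ on $M$.

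\begin{lm}\label{testp}
Let $p>1$ and $\psi(y)=|y|^p$. There is $\beta=\beta(p,\lambda)$ such that for $y\ne0$,
\[
\lambda|\psi'(y)|\,\|N\|_{p,t}\le\beta\psi(y)+\LL^N_t\psi(y).
\]
\end{lm}
\begin{proof}
Since $|1+x|^p-1-px\ge c\,\Phi_p(x)$, we have $\LL_t^N\psi(y)\ge c|y|^p\Lambda^N_{p,t}(|y|)$. Put $s=\|N\|_{p,t}/|y|$. By (\ref{modular}), $\LL_t^N\psi(y)\ge c|y|^p(s^{p\wedge2}-1)$. The left-hand side of the asserted inequality is $p\lambda|y|^ps$, so it remains to use Young's inequality.
\end{proof}

In the rest of this section $p=1$. Let $\psi$ be a test function with $\psi''$ nonincreasing on $(0,\infty)$. For $y,m\ge0$ put
\[
\Gamma_y(m)=\psi(y+m)-\psi(y)-\psi'(y)m=m^2\int_0^1(1-s)\psi''(y+sm)\,ds .
\]
Then $\Gamma_y(m)$ is nonincreasing in $y$, and
\begin{equation}\label{gamma}
\Gamma_y(m)\ge\tfrac m2\big(\psi'(y+\tfrac m2)-\psi'(y)\big),\qquad y\psi'(y)\le2\psi(y).
\end{equation}
The next lemma says that, up to a factor of two, the least favourable martingale is a Poisson integral with unit intensity.

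\begin{lm}\label{poisson}
For $\psi$ as above, $\LL^N_t\psi(y)\ge\frac12\Gamma_{|y|}(\|N\|_{1,t})$ for $y\ne0$. If $\psi''$ is continuous at $0$, this also holds for $y=0$.
\end{lm}
\begin{proof}
Let $m=\|N\|_{1,t}>0$ and $\Gamma=\Gamma_{|y|}$. Since $\psi''(y+sx)\ge\psi''(|y|+s|x|)$, the integrand in $\LL^N_t\psi(y)$ is at least $\Gamma(|x|)$. The function $\Gamma(x)/x^2$ is nonincreasing and $\Gamma(x)/x$ is nondecreasing. Considering $|x|\le m$ and $|x|>m$ separately, we get $\Gamma(|x|)\ge\frac12\Gamma(m)\Phi_1(x/m)$. Also $\frac12\psi''(y)\ge\Gamma(m)/m^2$. Hence $\LL^N_t\psi(y)\ge\frac12\Gamma(m)\Lambda^N_{1,t}(m)=\frac12\Gamma(m)$.
\end{proof}

\begin{wn}\label{testr}
Let $q\in(1,2]$ and $r\ge1$. Let $\psi_r$ be the test function with $\psi_r'(y)=q(y\wedge r)^{q-1}$ for $y\ge0$. There are $k_0\ge1$ and $\beta$, depending only on $q$ and $\lambda$, such that
\[
\lambda|\psi_r'(y)|\,\|N\|_{1,t}\le\beta\psi_r(y)+\LL^N_t\psi_r(y),\qquad 0<|y|\le r/k_0 .
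\]
\end{wn}
\begin{proof}
Let $k_0^{q-1}=1+4\lambda$ and $m=\|N\|_{1,t}$. If $m\le2k_0|y|$, the left-hand side is at most $2k_0\lambda q\,\psi_r(y)$. Otherwise Lemma \ref{poisson} and (\ref{gamma}) give
\[
\LL^N_t\psi_r(y)\ge\tfrac m4\big(\psi_r'(k_0|y|)-\psi_r'(|y|)\big)=\lambda m|\psi_r'(y)|.\qedhere
\]
\end{proof}

Convex test functions of linear growth were used for Brownian equations with $L^1$ data in \cite{FHT}. The following construction is the place where (\ref{series}) is used.

\begin{stw}\label{test1}
For every admissible pair of moduli there are a test function $\psi$ and constants $\beta,C$ such that $\psi''$ is positive and nonincreasing on $[0,\infty)$, $|\psi'|\le1$, and for all $y\in\BR$,
\begin{align}
|\psi'(y)|\,W_t(N)&\le\beta\psi(y)+\tfrac12\LL^N_t\psi(y),\label{t1}\\
W_t(N)&\le C\big(1+|y|+\LL^N_t\psi(y)\big).\label{t2}
\end{align}
\end{stw}
\begin{proof}
For $n\ge1$ and $n!\le x<(n+1)!$ put
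\[
b(x)=\bar w_c(x)^2+\frac{\bar w_d((n-1)!)}{\log(n+1)}+\frac1x .
\]
The function $b$ is nonincreasing, and $\int_1^\infty b(x)\,dx/x<\infty$ by (\ref{series}). The sequence $\bar w_d(n!)$ is nonincreasing and summable, so $n\bar w_d(n!)\to0$. Choose $x_0=n_0!$ so large that
\[
n\bar w_d(n!)\le1\ \text{ for }n\ge n_0,\qquad b(x_0)+\int_{x_0}^\infty b(x)\frac{dx}x\le\frac1{16}.
\]
Define $\psi$ by $\psi''(x)=b(|x|\vee x_0)/(|x|\vee x_0)$ and $\psi(0)=\psi'(0)=0$. Then $|\psi'|\le1/16$. We claim that for $y,m\ge0$,
\begin{align}
\psi'(y)w_c(m)&\le C\psi(y)+\tfrac14\psi''(y)m^2,\label{tc}\\
\psi'(y)w_d(m)&\le C\psi(y)+\tfrac14\Gamma_y(m).\label{td}
\end{align}

Let $y\le x_0$. On $[0,x_0]$ the function $\psi$ is quadratic, and $w_c(m)+w_d(m)\le Cm$. So (\ref{tc}) is Young's inequality. Next, $\Gamma_y(m)\ge\Gamma_{x_0}(m)\ge c(m\wedge m^2)$. Since $\bar w_d(m)\to0$, (\ref{td}) holds for all $m$ larger than some $m_0\ge1$. For $m\le m_0$ we have $\Gamma_y(m)\ge cm^2/m_0$, and (\ref{td}) is again Young's inequality.

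Let $y>x_0$. If $m\le y$, then (\ref{tc}) follows from $w_c(m)\le Cy$ and (\ref{gamma}). If $m>y$, we use $\psi''(y)\ge\bar w_c(y)^2/y$ to get
\[
\psi'(y)w_c(m)\le\psi'(y)\bar w_c(y)m\le\tfrac14\psi''(y)m^2+y\psi'(y)^2,
\]
which gives (\ref{tc}). To prove (\ref{td}), let $n!\le y<(n+1)!$. If $m\le2ny$, then $w_d(m)\le2ny\,\bar w_d(n!)\le2y$, and we use (\ref{gamma}). If $m>2ny$, then by (\ref{gamma}) and since $(n+1)y<(n+2)!$,
\[
\Gamma_y(m)\ge\frac m2\int_y^{(n+1)y}b(x)\frac{dx}x\ge\frac m2\cdot\frac{\log(n+1)}{\log(n+2)}\,\bar w_d(n!)\ge\frac14w_d(m).
\]
As $\psi'\le1/16$, the claim is proved.

By Lemma \ref{poisson} applied to $N^d$,
\[
\LL^N_t\psi(y)\ge\tfrac12\psi''(y)\|N^c\|^2_{1,t}+\tfrac12\Gamma_{|y|}(\|N^d\|_{1,t}).
\]
Adding (\ref{tc}) and (\ref{td}) therefore gives (\ref{t1}). To get (\ref{t2}), add them at the point $|y|\vee1$, and use that $\psi''(y)$ and $\Gamma_y(m)$ are nonincreasing in $y\ge0$.
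\end{proof}

\begin{wn}\label{Wint}
Fix an admissible pair. If $D\in\DD^1$ and $\sgn(D_-)\,dK\le W_t(N)\,dt+dA$, then
\begin{equation}\label{Wbound}
E_\sigma\int_\sigma^\tau W_t(N)\,dt\le CE_\sigma\Big(1+|D_\tau|+A_\tau+\int_\sigma^\tau|D_t|\,dt\Big).
\end{equation}
In particular, $E\int_0^TW_t(N)\,dt<\infty$ for every $N\in\MM^1$. Moreover, let $N\in\MM^1$ vanish on $[0,\sigma]$, and let $a\ge1\vee E_\sigma|N_\tau|$ be $\FF_\sigma$-measurable. Then for $\kappa\in(0,1)$,
\begin{equation}\label{kappa}
E_\sigma\int_\sigma^\tau\|N\|_{1,t}^\kappa\,dt\le C(\kappa,T)\,a^\kappa .
\end{equation}
\end{wn}
\begin{proof}
Let $\psi$ be as in Proposition \ref{test1}. By Lemma \ref{ito} and (\ref{t1}),
\[
\tfrac12E_\sigma\int_\sigma^\tau\LL^N_t\psi(D_t)\,dt\le E_\sigma\Big(\psi(D_\tau)+A_\tau+\beta\int_\sigma^\tau\psi(D_t)\,dt\Big).
\]
Now (\ref{Wbound}) follows from (\ref{t2}). For (\ref{kappa}), apply (\ref{Wbound}) to $D=N/a$ and $w_c(x)=w_d(x)=x\wedge x^\kappa$, noting that $\|\cdot\|^\kappa_{1,t}\le2+W_t(\cdot)$.
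\end{proof}

\section{Integrable solutions of reflected BSDEs}

We use one existence result from the literature.

\begin{tw}[{\cite[Theorem 3.3]{K15}}]\label{klimsiak}
Let the barriers be real-valued. Let $f=f(t,y)$, $\xi$ and $V$ satisfy {\rm(H1), (H2)} and {\rm(H4)} with $p=1$. Suppose that some $X\in\HH^1$ with $E\int_0^T|f(t,X_t)|\,dt<\infty$ lies between the barriers. Then there is a classical solution $Y\in\DD^1$ on $[0,T]$ with $Y_T=\xi$.
\end{tw}

\begin{stw}\label{base}
Assume {\rm(H1)--(H3)} with $\mu=0$, and let $V=0$. Let $q\ge p$, $q>1$ and $\xi\in L^q$. Suppose that some $X\in\HH^q$ with $\int_0^T|f(t,X_t,0)|\,dt\in L^q$ lies between the barriers. Then there is a classical solution $Y\in\HH^q$ on $[0,T]$ with $Y_T=\xi$.
\end{stw}
\begin{proof}
Write $X=X_0+N+B$. Fix $0\le a<b\le T$ and $\xi'\in L^q(\FF_b)$. Let $H\in\MM^q$ vanish on $[0,a]$ and be constant on $[b,T]$. We first solve the equation on $[a,b]$ with terminal value $\xi'$ and generator $f(t,y,H)$. Put
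\[
A_t=\int_a^t\big(|f(r,X_r,H)|\,dr+d|B|_r\big),\qquad S_t=1+E\big(|\xi'-X_b|+A_b\,\big|\,\FF_t\big).
\]
By Lemma \ref{BR}, $A_b\in L^q$. Consider the real-valued barriers
\[
L'=(L\wedge X)\vee(X-S),\qquad U'=(U\vee X)\wedge(X+S).
\]
Apply Theorem \ref{klimsiak} on $[a,b]$ with terminal value $\xi'-X_b$, right-hand side $f(t,y+X_t,H)\,dt+dB$ and barriers $L'-X\le0\le U'-X$. Call the solution $D$ and its decomposition $(M-N,K)$. Then $Y=X+D$ is a classical solution for the generator $f(t,y,H)$ and the barriers $L',U'$.

By monotonicity and minimality, $\sgn(D_-)\,dK\le dA$. Lemma \ref{tanaka}(ii) shows that $Y$ belongs to $\HH^q$ on $[a,b]$ and that $|Y-X|\le S-1$. Suppose that $X'$ lies between $L$ and $U$. Then $X''=(X'\vee(X-S))\wedge(X+S)$ lies between $L'$ and $U'$, and $Y_--X''_-$ has the same sign as $Y_--X'_-$. Hence $Y$ is also a classical solution for the barriers $L,U$.

Let $Y^1,Y^2$ be solutions corresponding to $H^1,H^2$, with martingale parts $M^1,M^2$. Each is a test process in the minimality condition of the other. So Lemma \ref{tanaka}(ii) applies to $Y^1-Y^2$ with $dA=\lambda\|H^1-H^2\|_{q,t}\,dt$. Together with Lemma \ref{BR} it gives
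\[
\|M^1_b-M^2_b\|_{L^q}\le C\lambda(b-a)^{1-1/(q\wedge2)}\|H^1_b-H^2_b\|_{L^q}.
\]
Thus $H\mapsto M$ is well defined, and it is a contraction when $b-a$ is below a bound depending only on $q,\lambda,T$. Its fixed point gives a classical solution on $[a,b]$ with $Y_a\in L^q$. Pasting finitely many such solutions, backwards from $T$, completes the proof.
\end{proof}

\section{Reflected BSDEs without Mokobodzki's condition}

In this section we assume (H1)--(H4) and, if $p=1$, either (W) or (Z). By Remark \ref{reduction} we also assume (\ref{normal}).

We first compare two solutions $Y^1,Y^2$ on $[0,\zeta]$ with the same generator $f$ and barriers $L^i,U^i$. We suppose that for some nonnegative $\delta\in\DD^p$,
\begin{equation}\label{close}
L^i\le L^j+\delta,\qquad U^i\le U^j+\delta\qquad\text{a.e.},\quad i,j\in\{1,2\},
\end{equation}
and we put $D=Y^1-Y^2$.

\begin{lm}\label{gap}
Let $\sigma\le\tau\le\zeta$ be stopping times. Suppose that $|D|\ge\delta+\eta$ on $[\sigma,\tau)$ for a constant $\eta>0$. Then $Y^1,Y^2$ are classical solutions on $[\sigma,\tau]$, and $D_-\,dR^1\le0\le D_-\,dR^2$ on $(\sigma,\tau]$.
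\end{lm}
\begin{proof}
By (\ref{close}), the process $X=(Y^1\vee(Y^2-\delta))\wedge(Y^2+\delta)$ lies between $L^1$ and $U^1$. Moreover, $Y^1-X=\sgn(D)(|D|-\delta)^+$. A step process within distance $\eta/2$ of $(Y^1+X)/2$ lies between $Y^1$ and $X$ on $[\sigma,\tau)$. Hence $[\sigma,\tau]$ is a Mokobodzki interval for $L^1,U^1$. On $(\sigma,\tau]$ the process $Y^1_--X_-$ is nonzero and has the sign of $D_-$, so $D_-\,dR^1\le0$. The assertions on $Y^2$ follow by symmetry.
\end{proof}

\begin{stw}\label{stab}
For every nonnegative martingale $S$ and every $\eps>0$ there is $\eta>0$, independent of $\zeta$, of the barriers and of the solutions, with the following property. If $|Y^1|^p,|Y^2|^p\le S$ and $\|D_\zeta\|_{L^p}+\|\delta\|_{\DD^p}\le\eta$, then $\|D_\sigma\|_{L^p}\le\eps$ for every stopping time $\sigma\le\zeta$.
\end{stw}
\begin{proof}
\emph{Step 1.} Let $\theta\le\zeta$ be a stopping time. Let $\psi$ be a test function such that
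\begin{equation}\label{absorb}
|\psi'(y)|\,|f(t,y',M)-f(t,y',M')|\le\beta\psi(y)+\LL_t^{M-M'}\psi(y)
\end{equation}
for all $y',M,M'$ and all nonzero values $y$ taken by $D$ on $[0,\theta)$. For $\sigma\le\theta$ put $\tau=\inf\{t\ge\sigma:|D_t|\le\delta_t+\eta\}\wedge\theta$. By Lemma \ref{gap} and the monotonicity of $f$, the process $D$ has a decomposition $(M^1-M^2,K)$ on $[\sigma,\tau]$ with
\[
\sgn(D_-)\,dK\le|f(t,Y^2_t,M^1)-f(t,Y^2_t,M^2)|\,dt .
\]
Hence (\ref{gronwall}) yields
\begin{equation}\label{basic}
E\psi(D_\sigma)\le e^{\beta T}E\big(\psi(D_\theta)+\psi(\delta_\tau+\eta)\big).
\end{equation}
If $p>1$, take $\theta=\zeta$ and $\psi$ from Lemma \ref{testp}. This gives $\|D_\sigma\|_{L^p}\le C\eta$. Under (W), take $\theta=\zeta$ and $\psi$ from Proposition \ref{test1}. This gives $E\psi(D_\sigma)\le C\eta$, which suffices because $|y|\le\eps/2+C_\eps\psi(y)$.

\emph{Step 2.} It remains to consider $p=1$ under (Z). As in \cite{BDHPS}, the idea is that $D$ is more integrable than $Y^1$ and $Y^2$, here up to a small error. Replacing $g$ by $g+1$ and enlarging $S$, we may assume that $\kappa\ge1/2$, $S\ge1$ and $S_T\ge|G|_T+\int_0^Tg_t\,dt$. Choose a martingale $e$ with $e\ge\delta+\eta$, $e_\zeta\ge|D_\zeta|$ and $Ee_T\le2\eta$. We claim that
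\begin{equation}\label{gain}
|D|\le e+C_0S^\kappa\quad\text{on }[0,\zeta],
\end{equation}
where $C_0$ depends only on $\gamma,\kappa,T$.

Let $\sigma\le\zeta$ and $\tau=\inf\{t\ge\sigma:D_t\le\delta_t+\eta\}\wedge\zeta$. By Lemma \ref{gap} both solutions are classical on $[\sigma,\tau]$. On $(\sigma,\tau]$ we have $D_->0$ and $dR^1\le0\le dR^2$. Put
\[
\Xi_t=\sum_{i=1}^2|f(t,Y^i_t,M^i)-f(t,Y^i_t,0)|,\qquad J=E_\sigma\int_\sigma^{\tau'}\Xi_t\,dt,
\]
where $\tau'\in[\sigma,\tau]$ is any stopping time for which $\int_\sigma^{\tau'}\Xi_t\,dt$ is bounded. Let $(N^0,K^0)$ be the decomposition of $G$ on $[\sigma,\tau']$. Then $E_\sigma|K^0|_{\tau'}\le S_\sigma$ and $E_\sigma|N^0_{\tau'}|\le2S_\sigma$.

By (\ref{normal}), Lemma \ref{tanaka}(i) applies on $[\sigma,\tau']$ to each of $Y^1-G$, $G-Y^2$ and $D$, with $dA=\Xi_t\,dt+d|K^0|$. It shows that
\[
N^1=\int\ind_{\{Y^1_->G_-\}}d(M^1-N^0),\quad N^2=\int\ind_{\{Y^2_-<G_-\}}d(N^0-M^2),\quad N^3=M^1-M^2
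\]
are martingales on $[\sigma,\tau']$ with $E_\sigma|N^j_{\tau'}|\le6(S_\sigma+J)$. Since $D_->0$, at each time we have $Y^1_->G_-$ or $Y^2_-<G_-$. The triangle inequality therefore gives
\[
\|M^i\|_{1,t}\le\sum_{j=0}^3\|N^j\|_{1,t}\quad\text{on }(\sigma,\tau'],\quad i=1,2.
\]
By (Z), (\ref{kappa}) and Jensen's inequality, $J\le C(S_\sigma+J)^\kappa$. As $J$ is finite and $S\ge1$, this implies $J\le C_0S_\sigma^\kappa$.

Let $\tau'$ increase to $\tau$. Then Lemma \ref{tanaka}(i), applied to $D$ with $dA=\Xi_t\,dt$, gives
\[
D_\sigma\le E_\sigma D^+_\tau+C_0S^\kappa_\sigma\le e_\sigma+C_0S_\sigma^\kappa.
\]
Exchanging $Y^1$ and $Y^2$ proves (\ref{gain}).

\emph{Step 3.} For $k\ge1$ let $\theta=\inf\{t:e_t>1\text{ or }S_t>k\}\wedge\zeta$, so that
\[
P(\theta<\zeta)\le2\eta+ES_T/k.
\]
Put $q=1/\kappa$ and $r=k_0(1+C_0k^\kappa)$. By (\ref{gain}) and Corollary \ref{testr}, $\psi_r$ satisfies (\ref{absorb}) with $\beta$ independent of $k$. We have
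\[
\psi_1(y)\le\psi_r(y)\le|y|^q\wedge(2r|y|),\qquad \psi_r(x+y)\le2\psi_r(x)+2\psi_r(y).
\]
From (\ref{gain}) and $|D_\zeta|\le e_\zeta$ we get $\psi_r(D_\theta)\le C(re_\theta+S_\theta\ind_{\{\theta<\zeta\}})$. Let $\sigma\le\zeta$. Apply (\ref{basic}) at the time $\sigma\wedge\theta$, and use $|D|\le2S$ on $\{\theta<\sigma\}$. This gives
\[
E\psi_1(D_\sigma)\le C\big(r\eta+ES_T\ind_{\{\theta<\zeta\}}\big)
\]
with $C$ independent of $k$ and $\eta$. The right-hand side is made arbitrarily small by choosing first $k$ large and then $\eta$ small. Since $|y|\le\eps/2+C_\eps\psi_1(y)$, the proof is complete.
\end{proof}

Taking $\delta=0$ and $\zeta=T$ we obtain uniqueness.

\begin{wn}\label{unique}
{\rm RBSDE}$(\xi,f+dV,L,U)$ has at most one solution in $\DD^p$.
\end{wn}

Consider the following hypothesis.
\begin{enumerate}
\item[(H5)] Some $X\in\DD^p$ lies between the barriers on $[0,T]$.
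\end{enumerate}

\begin{tw}\label{main}
Let $p\in[1,\infty)$. Assume {\rm(H1)--(H4)} and, if $p=1$, either {\rm(W)} or {\rm(Z)}. Then {\rm RBSDE}$(\xi,f+dV,L,U)$ has a solution in $\DD^p$ if and only if {\rm(H5)} holds, and the solution is unique. It is a classical solution on $[0,T]$ if and only if some semimartingale lies between the barriers.
\end{tw}
\begin{proof}
The necessity of (H5) and the last assertion follow from the definitions. Uniqueness is Corollary \ref{unique}. We assume (H5) and construct a solution.

\emph{Step 1: approximation.} Let $\tilde X^n$ be a step process with $|\tilde X^n-X|\le1/n$. Put
\[
\zeta_n=\inf\Big\{t:|\tilde X^n_0|+|\tilde X^n|_t+\int_0^t|f(r,\tilde X^n_r,0)|\,dr>k_n\Big\}\wedge T,
\]
with $k_n$ so large that $P(\zeta_n<T)\le1/n$. Define
\[
X^n=\tilde X^n\ind_{[0,\zeta_n)},\quad L^n=L\wedge X^n,\quad U^n=U\vee X^n,\quad f^n=f\ind_{[0,\zeta_n]},
\]
and $\xi^n=(\xi\wedge n)\vee(-n)$. The initial value and the total variation of $X^n$ are bounded. Proposition \ref{base} with $q=p\vee2$ gives a classical solution $Y^n\in\HH^q$ of RBSDE$(\xi^n,f^n,L^n,U^n)$. Denote the associated processes by $M^n,R^n$. Almost everywhere,
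\begin{equation}\label{relax}
L-\delta^n\le L^n\le L,\qquad U\le U^n\le U+\delta^n,
\end{equation}
where $\delta^n_t=1/n+|X_t|\ind_{\{\zeta_n\le t,\,\zeta_n<T\}}$. Since $|X|^p$ is of class (D), $\|\delta^n\|_{\DD^p}\to0$.

\emph{Step 2: a common majorant.} Let $\Theta_t=1+|X_t|+|G_t|$. For $\sigma\in\TT$ put $\tau=\inf\{t\ge\sigma:|Y^n_t|\le\Theta_t\}\wedge T$. The process $X$ lies between $L^n$ and $U^n$. Hence on $(\sigma,\tau]$ we have $Y^n_-\,dR^n\le0$, and $Y^n_tf(t,Y^n_t,0)\le0$ a.e. by (\ref{normal}).

Apply (\ref{gronwall}) to $Y^n$ on $[\sigma,\tau]$. If $p>1$, use Lemma \ref{testp} and set $h=0$. If $p=1$, use (\ref{growth}), Proposition \ref{test1} and (\ref{gamma}). In both cases
\[
|Y^n_\sigma|^p\le CE_\sigma\Big(|\xi|^p+\Theta_\tau^p+\int_0^Th_t\,dt\Big).
\]
Since $\Theta^p$ is dominated by a martingale, there is a martingale $S$ with $|Y^n|^p\le S$ for all $n$.

\emph{Step 3: convergence.} Let $\zeta=\zeta_n\wedge\zeta_m$ and $D=Y^n-Y^m$. Both $Y^n$ and $Y^m$ are solutions on $[0,\zeta]$ with the generator $f$, and (\ref{close}) holds with $\delta=\delta^n+\delta^m$. For $\sigma\in\TT$,
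\begin{align*}
E|D_\zeta|^p&\le E|\xi^n-\xi^m|^p+2^pES_T\ind_{\{\zeta<T\}},\\
E|D_\sigma|^p&\le E|D_{\sigma\wedge\zeta}|^p+2^pES_T\ind_{\{\zeta<T\}}.
\end{align*}
By Proposition \ref{stab}, $(Y^n)$ converges in $\DD^p$ to some $Y$. Passing to a subsequence and relabelling, we may assume that almost surely
\begin{equation}\label{fast}
\zeta_n=T\quad\text{and}\quad\sup_t|Y^n_t-Y_t|\le2^{-n}\quad\text{for all large }n.
\end{equation}
Clearly $Y_T=\xi$, and by (\ref{relax}) $Y$ lies between $L$ and $U$.

\emph{Step 4: the equation on a Mokobodzki interval.} Let a semimartingale $\bar X$ lie between $L$ and $U$ on $[\sigma,\tau]$. Write $\bar X=\bar X_\sigma+\bar N+\bar B$ on $[\sigma,T]$, where $\bar N$ is a local martingale with bounded jumps, $\bar B$ has finite variation, and both vanish on $[0,\sigma]$. Put
\[
\varphi_t=|f(t,\bar X_t,0)|+|f(t,Y_t+1,0)|+|f(t,Y_t-1,0)|.
\]
Let $\theta_k$ be the minimum of $\tau$ and the first time $t\ge\sigma$ at which one of the following occurs:
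\begin{itemize}
\item $|Y_t|+|\bar X_\sigma|+|\bar N_t|+|\bar B|_t+\int_\sigma^t\varphi_r\,dr>k$;
\item for some $n\ge k$, either $t\ge\zeta_n$ or $|Y^n_t-Y_t|>2^{-n}$.
\end{itemize}
The sequence $(\theta_k)$ increases, and by (\ref{fast}) almost surely $\theta_k=\tau$ for large $k$. Decompositions are unique. It is therefore enough to show that $Y$ is a classical solution on $[\sigma,\theta]$, where $\theta=\theta_k$ for a fixed $k$. Below $n\ge k$, and all decompositions are taken on $[\sigma,\theta]$. That of $Y^n$ is $(M^n,K^n)$ with $dK^n=f(t,Y^n_t,M^n)\,dt+dR^n$.

Stop $\bar N$ at $\theta$ and $\bar B$ strictly before $\theta$, and replace $\bar X_\sigma$ by $\bar X_\sigma\ind_{\{\sigma<\theta\}}$. This gives a bounded process $X'\in\HH^q$ equal to $\bar X$ on $[\sigma,\theta)$. Let $(N',K')$ be its decomposition. The process $D=Y^n-X'$ satisfies $|D|\le k+1$ on $[\sigma,\theta)$. Since $X'$ lies between $L^n$ and $U^n$ on $[\sigma,\theta]$,
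\[
\sgn(D_-)\,d(K^n-K')\le dA^n:=\big(\varphi_t+\lambda\|N'\|_{p,t}+\lambda\|M^n-N'\|_{p,t}\big)dt+d|K'| .
\]
The number $x_n=E\int_\sigma^\theta\|M^n-N'\|_{p,t}\,dt$ is finite by Lemma \ref{BR}. Apply Lemma \ref{local} with $b=k+1$ and with $a\ge2b$ so large that $C_p\lambda b/a\le1/2$. We get $x_n\le C+x_n/2$ with $C$ independent of $n$. Thus $\sup_nEA^n_\theta<\infty$, and Lemma \ref{tanaka}(ii) gives
\[
\sup_{n\ge k}E|K^n|_\theta<\infty .
\]

The mean variations of the processes $Y^n$ on $[\sigma,\theta]$ are therefore bounded. Hence their limit $Y$ is a quasimartingale of class (D) on $[\sigma,\theta]$. By Rao's theorem \cite[Section III.4]{Pr} it has a decomposition $(M,K)$ in which $M$ is a martingale and $E|K|_\theta<\infty$.

Now apply Lemma \ref{local} to $Y^n-Y$, with $b=2^{-n}$ and $A=|K^n|+|K|$. For every $a>0$ we get
\[
\limsup_{n\to\infty}E\int_\sigma^\theta\|M^n-M\|_{p,t}\,dt\le aT.
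\]
So these integrals tend to zero, and in particular $E\int_\sigma^\theta\|M\|_{p,t}\,dt<\infty$. By monotonicity, $|f(t,Y^n_t,M)|\le\varphi_t+\lambda\|M\|_{p,t}$ on $[\sigma,\theta)$. From (H2), (H3) and dominated convergence we conclude that
\begin{equation}\label{fconv}
E\int_\sigma^\theta|f(t,Y^n_t,M^n)-f(t,Y_t,M)|\,dt\to0 .
\end{equation}

\emph{Step 5: minimality.} Let $dR=dK-f(t,Y_t,M)\,dt$, and let $\hat X$ lie between $L$ and $U$ on $[\sigma,\theta]$. For rational $s,\eps>0$ put
\[
\alpha=(s\vee\sigma)\wedge\theta,\qquad\alpha'=\inf\{t\ge\alpha:Y_t\le\hat X_t+\eps\}\wedge\theta .
\]
If $2^{-n}<\eps$, then $Y^n_->\hat X_-$ on $(\alpha,\alpha']$, so $dR^n\le0$ there. Thus $Y^n+\int_\sigma^\cdot f(t,Y^n_t,M^n)\,dt$ is a submartingale on $[\alpha,\alpha']$. By (\ref{fconv}) so is $Y+\int_\sigma^\cdot f(t,Y_t,M)\,dt$, which means that $dR\le0$ on $(\alpha,\alpha']$. These countably many intervals cover $\{Y_->\hat X_-\}\cap(\sigma,\theta]$. In the same way $dR\ge0$ on $\{Y_-<\hat X_-\}$. Hence $Y$ is a classical solution on $[\sigma,\theta]$.
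\end{proof}

The integrability of the solution is governed by the following condition.
\begin{enumerate}
\item[(H6)] Some $X\in\HH^p$ with $\int_0^T|f(t,X_t,0)|\,dt\in L^p$ lies between the barriers on $[0,T]$.
\end{enumerate}
For c\`adl\`ag barriers, the existence of an element of $\HH^p$ between them is characterized in \cite{KR26}.

\begin{tw}\label{integr}
Under the assumptions of Theorem \ref{main}, {\rm(H6)} holds if and only if {\rm RBSDE}$(\xi,f+dV,L,U)$ has a classical solution on $[0,T]$ such that
\[
M\in\MM^p,\qquad R\in\VV^p,\qquad\int_0^T|f(t,Y_t,M)|\,dt\in L^p .
\]
For $p>1$ this solution satisfies $E\sup_t|Y_t|^p<\infty$.
\end{tw}
\begin{proof}
Such a solution belongs to $\HH^p$, which gives the last assertion. It also satisfies (H6) with $X=Y$. This follows from (H3) and Lemma \ref{BR} if $p>1$, and from (\ref{growth}) and Corollary \ref{Wint} if $p=1$.

Conversely, assume (H6) and write $X=X_0+N+B$. By Theorem \ref{main} there is a classical solution $Y$ on $[0,T]$. The process $D=Y-X$ has the decomposition $(M-N,K)$, where
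\[
dK=dR+\phi_t\,dt+f(t,X_t,M)\,dt+dB,\qquad\phi_t=f(t,Y_t,M)-f(t,X_t,M).
\]
Hence $\sgn(D_-)\,dK\le dA:=|f(t,X_t,M)|\,dt+d|B|$.

We check that $A_T\in L^p$. If $p>1$, then $M\in\MM^p$ by Proposition \ref{base} and uniqueness, and we apply Lemma \ref{BR}. If $p=1$, then (\ref{growth}) gives $dA\le W_t(M-N)\,dt+dA'$, where
\[
dA'=\big(|f(t,X_t,0)|+W_t(N)+h_t+\gamma|X_t|\big)dt+d|B|.
\]
By Corollary \ref{Wint}, first $EA'_T<\infty$ and then $E\int_0^TW_t(M-N)\,dt<\infty$.

Lemma \ref{tanaka}(ii) now shows that $M\in\MM^p$ and $K\in\VV^p$. On $\{D_-\ne0\}$ the measures $dR$ and $\phi_t\,dt$ have the same sign, while $\phi=0$ on $\{D=0\}$. Therefore $\int_0^T|\phi_t|\,dt\le|K|_T+A_T$. The assertions on $f(\cdot,Y,M)$ and $R$ follow.
\end{proof}

\section{Optimality of the assumptions on the generator}

In this section $L=-\infty$, $U=+\infty$ and $V=0$. Every solution is then classical, and condition (c) with $X=Y\pm1$ gives $R=0$.

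Let $B$ be either a one-dimensional Brownian motion or $B_t=\Pi_t-t$, where $\Pi$ is a Poisson process with unit intensity. Let $\FF$ be the augmented filtration of $B$. Every local martingale starting at $0$ is of the form $M=\int Z\,dB$, and $\|M\|_{1,t}=|Z_t|$. For a modulus $w$ consider the equation
\begin{equation}\label{model}
Y_t=\xi+\int_t^Tw(Z_r^+)\,dr-\int_t^TZ_r\,dB_r .
\end{equation}
Its generator satisfies (H1)--(H3), and $|w(z^+)-w(z'^+)|\le w(|z-z'|)$.

\begin{tw}\label{sharp}
Equation {\rm(\ref{model})} has a solution of class {\rm(D)} for every $\xi\in L^1(\FF_T)$ if and only if
\[
\sum_n\bar w(2^n)^2<\infty\ \text{ in the Brownian case},\qquad\sum_n\bar w(n!)<\infty\ \text{ in the Poisson case}.
\]
\end{tw}
\begin{proof}
Sufficiency follows from Theorem \ref{main}. Suppose that the series diverges. We first show that for every $y_0>0$ there are positive solutions of (\ref{model}) with $Y_0=y_0$, $E\sup_tY_t^2<\infty$ and $EY_T$ arbitrarily small.

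Let $u\ge0$ be bounded and predictable. Let $\EE$ be the stochastic exponential of $\int u\,dB$, and put $dQ=\EE_T\,dP$. Solve the Lipschitz forward equation
\[
dY_t=-w\big((u_tY_t)^+\big)\,dt+u_tY_{t-}\,dB_t,\qquad Y_0=y_0 .
\]
Then $Y_t=y_0\EE_t\exp(-\int_0^tu_r\bar w(u_rY_r)\,dr)$, the integrand being $0$ where $u=0$. Hence $0<Y\le y_0\EE$, and $\sup_tY_t\in L^2$. Since $\bar w$ is nonincreasing,
\[
EY_T\le y_0E_Qe^{-I},\qquad I=\int_0^Tu_t\,\bar w(y_0u_t\EE_t)\,dt .
\]
We must choose $u$ so that $E_Qe^{-I}$ is small. Fix $k\ge1$.

\emph{The Brownian case.} By monotonicity, $(\bar w(16^j))_{j\ge1}\notin\ell^2$. So there is a nonnegative sequence $(b_j)\in\ell^2$ with $\sum b_j\bar w(16^j)=\infty$. Adding $2^{-j}$ and rescaling, we may assume that $b_j\ge c2^{-j}$ and $\sum b_j^2\le T$. Take $n$ consecutive intervals of lengths $b_1^2,\dots,b_n^2$, starting at $0$. Let $u=1/b_j$ on the $j$th interval, and $u=0$ afterwards.

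By Girsanov's theorem, $\EE_t\exp(-\int_0^tu_r^2\,dr)$ is a positive $Q$-martingale. So with $Q$-probability at least $1-1/k$ we have $\EE\le ke^j$ on the $j$th interval for all $j\le n$. On this event $y_0u\EE\le16^j$ on the $j$th interval for $j\ge j_0$, where $j_0$ does not depend on $n$. Hence $I\ge\sum_{j=j_0}^nb_j\bar w(16^j)$ on this event, and
\[
\limsup_{n\to\infty}E_Qe^{-I}\le1/k.
\]

\emph{The Poisson case.} Put $a_j=k(j+1)^2$. Let $u_t=a_j$ if $\Pi_{t-}=j<n$, and $u_t=0$ if $\Pi_{t-}\ge n$. Under $Q$, $\Pi$ has on $[0,T]$ the law of a pure birth process. Its holding time in state $j<n$ is $\chi_j/(1+a_j)$, where the $\chi_j$ are independent standard exponential variables. These holding times have total mean at most $2/k$, so $Q(\Pi_T<n)\le2/(kT)$.

In state $j$ we have $\EE\le\prod_{i<j}(1+a_i)\le(2k)^j(j!)^2$. Thus $y_0a_j\EE\le(3j)!$ in state $j$ for $j\ge j_0$, where $j_0$ does not depend on $n$. On $\{\Pi_T\ge n\}$ this gives
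\[
I\ge\frac12\sum_{j=j_0}^{n-1}\bar w((3j)!)\,\chi_j .
\]
By monotonicity $\sum_j\bar w((3j)!)=\infty$, so the right-hand side tends to infinity almost surely. Hence
\[
\limsup_{n\to\infty}E_Qe^{-I}\le2/(kT).
\]

In both cases $k$ is arbitrary. We therefore obtain positive solutions $(Y^m,Z^m)$, $m\ge1$, with $Y^m_0=m$, $\sup_tY^m_t\in L^2$ and $EY^m_T\le2^{-m}$. Put $\xi=\sum_mY^m_T\in L^1$.

Suppose that $(Y,Z)$ solves (\ref{model}) for this $\xi$, with $Y$ of class (D). Then $Y$ is a supermartingale, so $Y\ge0$. Write $w(Z^m)-w(Z^+)=\alpha(Z^m-Z)$ with $\alpha$ predictable, bounded and nonnegative. Let $\EE'>0$ be the stochastic exponential of $\int\alpha\,dB$. Integration by parts shows that $(Y^m-Y)\EE'$ is a local martingale. It is bounded above by the integrable variable $\sup_tY^m_t\cdot\sup_t\EE'_t$, so it is a submartingale. Hence
\[
m-Y_0\le E\big((Y^m_T-\xi)\EE'_T\big)\le0
\]
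for every $m$, which is impossible.
\end{proof}

\begin{uw}
Let $\log^{(i)}$ be the $i$-fold iterated logarithm, and define $e_n$ by $\log^{(n)}e_n=1$. Fan, Hu and Tang \cite{FHT} solved Brownian equations with $L^1$ data for generators whose growth in $z$ is given by
\[
w(x)=x\,\big(\log^{(n)}(e_n+x)\big)^{-\alpha}\prod_{i=1}^{n-1}\big(\log^{(i)}(e_n+x)\big)^{-1/2}
\]
with $\alpha>1/2$. They asked whether existence persists for $\alpha\in(0,1/2]$, see \cite[Remark 2.3(ii)]{FHT}. For these $\alpha$ the function $w$ is a modulus and $\sum_j\bar w(2^j)^2=\infty$. By Theorem \ref{sharp} the answer is negative for every $n\ge1$.
\end{uw}

Finally, we show that the seminorm in (H3) is the right one for $p>1$.

\begin{prz}
Let $\FF$ be generated by a single marked point $(\chi,\vartheta)$, where $\chi$ is a standard exponential time and $\vartheta$ is an independent mark, uniform on $(0,1)$. Every local martingale is the integral of some $Z_t(x)$ against the compensated point measure. The seminorm $\|M\|_{p,t}$ is equivalent to $\ind_{\{t\le\chi\}}\|Z_t\|_{L^p(0,1)}$. For a nonnegative $a\in L^1(0,1)$ consider the linear generator
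\[
f(t,y,M)=\ind_{\{t\le\chi\}}\int_0^1a(x)Z_t(x)\,dx .
\]
Let $p'$ be the exponent conjugate to $p>1$. If $a\in L^{p'}$, then (H3) holds and the equation is solvable for all $\xi\in L^p$.

If $a\notin L^{p'}$, choose a nonnegative $v\in L^p(0,1)$ with $\int_0^1av\,dx=\infty$, and let $\xi=v(\vartheta)\ind_{\{\chi\le T\}}$. A solution would equal $v(\vartheta)$ from time $\chi$ on, and a deterministic function $y(t)$ before $\chi$. Then $Z_t=v-y(t-)$ for a.e. $t\le\chi$, so the generator would be infinite. Hence there is no solution.

For these generators (H3) is therefore necessary as well as sufficient. Taking $a\in L^{q'}\setminus L^{p'}$, we see that a Lipschitz condition in $\|\cdot\|_{q,t}$ with $q>p$ does not suffice for $L^p$ data. In particular, the Lipschitz condition of \cite[Section 6]{K15} does not suffice for $p<2$.
\end{prz}

\end{document}
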